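\documentclass[11pt,reqno]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\mc}{\mathcal}
\newcommand{\type}{\operatorname{type}}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\lo}{\mathsf{o}}
\newcommand{\lr}{\mathsf{r}}
\newcommand{\lc}{\mathsf{c}}
\newcommand{\lz}{\mathsf{z}}
\newcommand{\exend}{\hfill $\Diamond$}

\begin{document}

\title{Undecidability of periodic points for random substitutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The subshift of a random substitution may or may not contain periodic points, and Rust and Spindeler asked for an effective method to tell which. We prove that none exists, even for primitive compatible random substitutions of constant length on two letters. We then show that the subshift of a primitive random substitution of constant length is either sofic or admits, at every level, a word that locates the supertile boundaries, and that this alternative is decidable. It follows that such a subshift can be topologically mixing only if it is sofic, that mixing is decidable, and that the Artin--Mazur zeta function is either rational or has a natural boundary. The random period doubling substitution is an example with a natural boundary.
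\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Periodic points are well understood for the two classical families of subshifts. For deterministic substitutions their existence is decidable \cite{bpr}, and in the primitive case their absence implies, by Moss\'e's theorem \cite{mos}, that every element splits into supertiles in only one way. For shifts of finite type and sofic shifts they are counted by a rational zeta function that can be read off from a graph \cite{lm}. Random substitutions, used by Godr\`eche and Luck \cite{gl} to model quasicrystals with disorder, generate subshifts from both families \cite{grs} and many that belong to neither. Rust and Spindeler \cite{rs} began their systematic study. They proved that periodic points are either absent or dense in the primitive case, and ended with four questions. Is there an effective method to determine whether periodic points exist? When is the subshift topologically mixing? Is there an effective method to calculate its zeta function? Is there one for its entropy?

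The entropy has since been expressed in terms of inflation words, by Gohlke \cite{go} for compatible substitutions and by Mitchell \cite{mi} for those of constant length. Less is known about the other three questions. Rust \cite{ru} found necessary conditions for the existence of periodic points, and a procedure that lists those of a given period when the substitution is compatible and has disjoint images. Miro, Rust, Sadun and Tadeo \cite{mrst} gave criteria for mixing of compatible substitutions under recognisability assumptions, and pointed out that no counterpart of Moss\'e's theorem was known. Recognisability is also a hypothesis in \cite{frs,gm}. In this article we answer the question on periodic points in the negative, and we settle the questions on mixing and on zeta functions for all primitive random substitutions of constant length.

In Section \ref{sec:background}, we fix notation and check that the number of points of any given period can be computed in the constant length setting.

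Section \ref{sec:periodic} contains the main result, Theorem \ref{thm:main}: \emph{no algorithm decides whether the subshift of a primitive random substitution has a periodic point}. This holds already for substitutions on two letters in which the images of $a$ are rearrangements of $a^{k+1}b^k$ and the images of $b$ are rearrangements of $a^kb^{k+1}$. These are compatible, have constant length and have disjoint images, so they lie in the narrowest class considered in \cite{ru}. The proof is a reduction from the periodic domino problem \cite{gk}. A periodic point, together with its iterated pre-images, resembles a tiling of a Baumslag--Solitar group, where the domino problem is undecidable by work of Aubrun and Kari \cite{ak}. In our setting, however, one row of the tiling determines all the rows above it, and we need a different construction. We place a square grid on the numbers with two non-zero digits, an idea suggested by the simulation of the plane in the lamplighter group due to Bartholdi and Salo \cite{bs}.

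In Section \ref{sec:recog}, we prove a version of Moss\'e's theorem for primitive random substitutions of constant length (Theorem \ref{thm:dichotomy}). Either the subshift is sofic, or for every level there is a legal word that determines the boundaries of the supertiles of that level. The main outside tool is a theorem of Ormes and Pavlov \cite{op} on extender sets. We show that the alternative is decidable, and deduce that mixing implies soficity and is itself decidable. No recognisability or compatibility is assumed.

Section \ref{sec:zeta} deals with zeta functions in the same generality (Theorem \ref{thm:zeta}). If the subshift has a periodic point and is not sofic, then its zeta function has the circle $|z|=e^{-\htop}$ as a natural boundary. Hence the zeta function has a rational expression only in the sofic case and in the trivial case, and its rationality is undecidable.

We apply these results to examples in Section \ref{sec:examples}. In particular, we explain why the closed form sought in \cite{rs} for the random period doubling substitution cannot be rational, algebraic or meromorphic. We end with some questions that remain open, among them that of mixing for substitutions of non-constant length.

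\section{Random substitutions}\label{sec:background}
Let $\mc A$ be a finite alphabet and let $S$ be the left shift on $\mc A^\Z$. We write $x_{[i,j)}=x_i\cdots x_{j-1}$. For a subshift $Y$, we let $\mc L^k(Y)$ be its set of words of length $k$ and $\htop(Y)=\lim_k\frac1k\log|\mc L^k(Y)|$ its topological entropy. We refer to \cite{lm} for sofic shifts. Probabilities play no part in what follows, so we omit them.

\begin{definition}
A \emph{random substitution} $\vartheta$ assigns to each $a\in\mc A$ a non-empty finite set $\vartheta(a)$ of non-empty words. It acts on words by $\vartheta(a_1\cdots a_k)=\vartheta(a_1)\cdots\vartheta(a_k)$ and on sets by taking unions. The elements of $\vartheta^n(a)$ are the \emph{supertiles} of level $n$. A word is \emph{legal} if it is a subword of a supertile, and the \emph{RS-subshift} $X_\vartheta$ consists of the bi-infinite sequences all of whose subwords are legal.
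\end{definition}

\begin{definition}
We call $\vartheta$ \emph{primitive} if, for some $n$ and all letters $a,b$, the letter $b$ occurs in some word of $\vartheta^n(a)$. It is \emph{compatible} if, for each $a$, the words in $\vartheta(a)$ are rearrangements of one another. It has \emph{constant length} $\ell$ if all words in all the sets $\vartheta(a)$ have length $\ell\geq2$. In that case, it has \emph{disjoint images} if the sets $\vartheta(a)$ are pairwise disjoint.
\end{definition}

Unless stated otherwise, $\vartheta$ is from now on primitive and of constant length $\ell$. We put $X=X_\vartheta$ and write $\mc L^k$ for the set of legal words of length $k$. For $x\in\mc A^\Z$, the set $\vartheta(x)$ consists of the sequences $y$ with $y_{[i\ell,(i+1)\ell)}\in\vartheta(x_i)$ for all $i$. Let
\[
X_n=\vartheta^n(X).
\]
This set is compact and $S^{\ell^n}X_n=X_n$. By \cite[Sec.~2]{rs}, $X$ is non-empty and $X=\bigcup_{0\leq j<\ell}S^jX_1$. Applying powers of $\vartheta$ gives
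\begin{equation}\label{eq:levels}
X_k=\bigcup_{j\in\Z}S^{j\ell^k}X_n\qquad\text{for }0\leq k\leq n.
\end{equation}
By primitivity, for each legal word $u$ and all large $n$, every set $\vartheta^n(a)$ has an element containing $u$. Hence $\mc L^k=\mc L^k(X)$, and $X$ is \emph{irreducible}: for legal words $u,v$ there is a word $w$ such that $uwv$ is legal.

The set $\mc L^2$ can be computed. One starts from the two-letter subwords of the level-$1$ supertiles, and keeps adding the two-letter subwords of elements of $\vartheta(ab)$, for the words $ab$ found so far, until nothing new appears. For $k\leq\ell^n$, the set $\mc L^k$ consists of the subwords of length $k$ of elements of $\vartheta^n(\mc L^2)$, so it can be computed too.

For $w\in\mc A^{\ell^n}$, let $\type_n(w)=\{a\in\mc A\mid w\in\vartheta^n(a)\}$. For words $w_1,\ldots,w_\ell$ of length $\ell^n$, we have
\begin{equation}\label{eq:type}
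\type_{n+1}(w_1\cdots w_\ell)=\{a\in\mc A\mid\vartheta(a)\text{ meets }\type_n(w_1)\cdots\type_n(w_\ell)\}.
\end{equation}
Let $P_k=|\{x\in X\mid S^kx=x\}|$. The next statement was proved in \cite{ru} for compatible substitutions with disjoint images.

\begin{prop}\label{prop:count}
The number $P_k$ can be computed from $\vartheta$ and $k$.
\end{prop}
\begin{proof}
Let $x\in\mc A^\Z$ have period $k$, and define a function on $\Z/k\Z$ by $t_n(v)=\type_n(x_{[v,v+\ell^n)})$. If $x\in X$, then by \eqref{eq:levels} each $t_n$ takes a non-empty value. Conversely, if each $t_n$ takes a non-empty value, then $x$ has arbitrarily long legal subwords, and $x\in X$ by periodicity. By \eqref{eq:type}, the pair $(t_n,\ell^n\bmod k)$ determines the next such pair. As there are finitely many possible pairs, the condition can be checked.
\end{proof}

\section{Periodic points}\label{sec:periodic}
A \emph{tile set} is a finite set $\mc T$ with two relations $\mathsf R,\mathsf C\subseteq\mc T\times\mc T$. A \emph{periodic tiling} is a map $\tau\colon(\Z/m\Z)^2\to\mc T$, for some $m\geq2$, such that
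\[
(\tau(a,b),\tau(a,b+1))\in\mathsf R\quad\text{and}\quad(\tau(a,b),\tau(a+1,b))\in\mathsf C\qquad\text{for all }a,b.
\]
Gurevich and Koryakov \cite{gk} proved that the existence of a periodic tiling is undecidable. More precisely, the halting problem reduces to it; see also \cite{je}.

\begin{theorem}\label{thm:main}
From a tile set one can compute a primitive compatible random substitution $\vartheta$ on two letters, of constant length and with disjoint images, such that $X_\vartheta$ has a periodic point if and only if the tile set has a periodic tiling. In particular, it is undecidable whether the RS-subshift of such a substitution has a periodic point.
\end{theorem}

We first translate the problem into one about integer-valued functions. Take $\mc A=\{+1,-1\}$, and let $\ell\geq3$ be odd. Let $W\subseteq\mc A^\ell$ be a set of words whose letters sum to $+1$ or $-1$, with both sums occurring. Define
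\[
\vartheta_W(a)=\{w\in W\mid\text{the letters of }w\text{ sum to }a\}.
\]
This substitution is primitive and compatible, has constant length, and has disjoint images. The letters of any word in $\vartheta_W^n(a)$ sum to $a$.

For a function $G$ defined at least on $\{0,\ldots,\ell\}$, let $\Delta G$ be the word of its increments $G(j+1)-G(j)$, $0\leq j<\ell$. For $H\colon\Z\to\Z$, $v\in\Z$ and $n\geq0$, the \emph{line} through $v$ in \emph{direction} $n$ is the function
\[
H_{v,n}(j)=H(v+j\ell^n),\qquad j\in\Z.
\]
We call $H$ \emph{admissible} if $\Delta H_{v,n}\in W$ for all $v$ and $n$.

\begin{lemma}\label{lem:height}
Suppose that all two-letter words are legal for $\vartheta_W$. Then $X_{\vartheta_W}$ has a periodic point if and only if there is an admissible function with a period coprime to $\ell$.
\end{lemma}
\begin{proof}
Write $\vartheta=\vartheta_W$. Given an admissible periodic $H$, put $x^{(n)}_j=H((j+1)\ell^n)-H(j\ell^n)$. Then $x^{(n)}\in\vartheta(x^{(n+1)})$ for all $n$. Each subword of $x^{(0)}$ therefore lies in an element of $\vartheta^n(ab)$ for some $n$ and some letters $a,b$, and so is legal. Thus $x^{(0)}$ is a periodic point of $X$.

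Conversely, let $p$ be the least period that occurs in $X$, attained by $x$. Some shift of $x$ lies in $\vartheta(y)$ with $y\in X$. The letters of $y$ are sums of consecutive blocks of length $\ell$ in $x$, so $y$ has period $p/\gcd(p,\ell)$. Hence $\gcd(p,\ell)=1$.

Choose $H$ with $H(v+1)-H(v)=x_v$. Then $c=H(v+p)-H(v)$ is independent of $v$. Fix $n$. By \eqref{eq:levels}, there are $v_n\in\Z$ and $y\in X_1$ with $S^{v_n}x\in\vartheta^n(y)$, and then
\[
y_j=H(v_n+(j+1)\ell^n)-H(v_n+j\ell^n).
\]
Summing over $0\leq j<p$ gives $|c|\ell^n\leq p$. As $n$ is arbitrary, $c=0$ and $H$ has period $p$. Since $y\in X_1$, we have $\Delta H_{v,n}\in W$ for all $v\in v_n+\ell^{n+1}\Z$. This progression meets every residue class modulo $p$, so $H$ is admissible.
\end{proof}

The idea of the reduction is as follows. If $p=\ell^m-1$, then a residue modulo $p$ is a cyclic string of $m$ digits in base $\ell$, and a line in direction $n$ runs through the values of the $n$th digit. We store the tile $\tau(a,b)$ at the residue $U\ell^a+2U\ell^b$, for a constant $U$. There are two obstacles. The set $W$ sees only $\ell+1$ consecutive points of a line in direction $n$, and at most two of these are consecutive on a line in direction $n+1$. Information must therefore be carried from one direction to the next a single bit at a time. Also, our rules must not be satisfiable by storing nothing at all. For this we add a clock of period $3$, where $3$ divides $\ell$. The clock has to slip somewhere because $3$ does not divide $p$, and it will be allowed to slip only where a tiling is started.

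\begin{definition}
A function $G$ on an interval of at least eight integers is a \emph{profile} with \emph{phase} $c\in\Z/8\Z$ if its values are as follows, where each sign is chosen freely.
\[
\begin{array}{c|cccccccc}
j-c\bmod 8&0&1&2&3&4&5&6&7\\ \hline
G(j)&\pm1&0&\pm1&0&1&2&1&0
\end{array}
\]
We call $j$ a \emph{data position} if $j\equiv c\bmod 8$, and a \emph{mark} if in addition $G(j)=1$. We say that $G$ has a \emph{run} of length $k$ at the data position $j$ if $j+8,\ldots,j+8k$ are marks while $j$ and $j+8(k+1)$ are not.
\end{definition}

A profile attains its maximum $2$ exactly in column $5$ of the table. So the profile and its phase are determined by its increments. The signs in column $2$ will hold the clock.

Now fix a tile set. The set $\Sigma$ of \emph{labels} consists of $\lo$ and of $\lr_\alpha,\lc_\alpha,\lz_\alpha$ for $\alpha\in\mc T$. These stand for the origin, a row, a column and a cell. The \emph{successors} of each label are given by
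\[
\lo\to\lo,\qquad\lr_\alpha\to\lr_\beta\ \text{ if }(\alpha,\beta)\in\mathsf R,\qquad\lc_\alpha\to\lc_\beta\ \text{ if }(\alpha,\beta)\in\mathsf C,\qquad\lz_\alpha\to\lz_\alpha.
\]
Put $s=|\Sigma|$ and $N=8(s+2)$. A \emph{carrier} is a pair $(\sigma,y)$ with $\sigma\in\Sigma$ and $1\leq y\leq N$. Labels and carriers are together called \emph{symbols}. Number the labels by $k(\sigma)\in\{2,\ldots,s+1\}$ and the carriers by $k(\sigma,y)\in\{s+2,\ldots,K\}$, where $K=s+1+sN$, in such a way that distinct symbols get distinct numbers. A profile \emph{has a symbol at $j$} if it has a run at $j$ whose length is the number of that symbol. There is at most one symbol at each position. Finally, let
\[
B=8K+9,\qquad U=8NB,\qquad\ell=24U+9,\qquad D=\ell-B.
\]
Note that $\ell\equiv B\equiv1\bmod8$, that $U$ and $D$ are multiples of $8$, and that $3$ divides $\ell$.

We impose the following \emph{rules at $j$} on a profile $G$ when $j$ is a data position. There are no rules at other positions.
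\begin{enumerate}
\item[(R1)] If $G$ has the label $\sigma$ at $j$, then it has the carrier $(\sigma',1)$ at $j+D$ for some successor $\sigma'$ of $\sigma$.
\item[(R2)] If $G$ has the carrier $(\sigma,y)$ at $j$ and $y<N$, then it has $(\sigma,y+1)$ at $j+D$.
\item[(R3)] If $G$ has the carrier $(\sigma,8i)$ at $j$ and $1\leq i\leq k(\sigma)+1$, then $j+8iB$ is a mark if and only if $i\leq k(\sigma)$.
\item[(R4)] If $G$ has $\lo$ at $j$, then it has some $\lr_\alpha$ at $j+U$ and some $\lc_\beta$ at $j+2U$. If it has $\lr_\alpha$ at $j$, then it has $\lz_\alpha$ at $j+2U$. If it has $\lc_\alpha$ at $j$, then it has $\lz_\alpha$ at $j+U$.
\item[(R5)] Let $\delta_i=0$ if $G(j+2+8i)=G(j+10+8i)$, and $\delta_i=1$ otherwise. Either $G$ has $\lo$ at one of $j,j+8,\ldots,j+64$, or $\delta_0\cdots\delta_6$ differs in at most one place from a subword of the periodic sequence $(110)^\infty$.
\end{enumerate}
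The rules at $j$ involve only the values of $G$ on $[j,j+\ell]$. Indeed, $D+8(K+1)=\ell-1$, and the other offsets are smaller. We define
\[
W=\{\Delta G\mid G\text{ is a profile on }\{0,\ldots,\ell\}\text{ that obeys the rules at }0\}.
\]
This finite set can be computed from the tile set. Values in cyclically adjacent columns of the table always differ by exactly one. As $\ell\equiv1\bmod8$, it follows that each word in $W$ is a word over $\{+1,-1\}$ with sum $\pm1$. A profile on $\Z$ without marks, whose signs in column $2$ are non-constant and repeat with period $3$, obeys all the rules. Its restrictions starting in columns $3$ and $5$ show that both sums occur. Every word in $W$ contains all four two-letter words. Hence Lemma \ref{lem:height} applies to $\vartheta_W$.

\begin{lemma}\label{lem:lines}
A function $H\colon\Z\to\Z$ is admissible if and only if, after adding a constant, it is a profile all of whose lines obey the rules at every position.
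\end{lemma}
\begin{proof}
If $H$ is admissible, then on each interval $[v,v+\ell]$ it differs from a profile by a constant. Consecutive intervals share more than eight points, so the constants and the phases agree. We may therefore assume, for both implications, that $H$ is a profile. Its lines are then profiles, because $\ell^n\equiv1\bmod8$. As a profile is determined by its increments, $\Delta H_{v,n}\in W$ holds exactly when $H_{v,n}$ obeys the rules at $0$. Lastly, the rules at $j$ for $H_{v,n}$ are the rules at $0$ for $H_{v+j\ell^n,n}$.
\end{proof}

\begin{prop}\label{prop:sound}
If $X_{\vartheta_W}$ has a periodic point, then the tile set has a periodic tiling.
\end{prop}
\begin{proof}
By Lemmas \ref{lem:height} and \ref{lem:lines}, there is a profile $H$ on $\Z$, with a period $p$ coprime to $\ell$, whose lines obey all the rules. Necessarily $8$ divides $p$. Note that $j$ is a mark of $H_{v,n}$ exactly when $v+j\ell^n$ is a mark of $H$. Write $\Lambda(v,n)=\sigma$ if $H_{v,n}$ has the label $\sigma$ at $0$. Choose $m\geq2$ with $\ell^m\equiv1\bmod p$. The partial function $\Lambda$ has period $p$ in $v$ and period $m$ in $n$.

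We first show that labels pass from each direction to the next. Let $\Lambda(v,n)=\sigma$. By (R1) and (R2), there is a successor $\sigma'$ of $\sigma$ such that $H_{v,n}$ has the carrier $(\sigma',y)$ at $yD$ for all $1\leq y\leq N$. We have $8(k(\sigma')+1)\leq N$ and $8iD+8iB=8i\ell$. So, by (R3), the point $v+8i\ell^{n+1}$ is a mark of $H$ for $1\leq i\leq k(\sigma')$ and is not a mark for $i=k(\sigma')+1$. The point $v$ is not a mark, since $H_{v,n}$ has a run at $0$. Thus $\Lambda(v,n+1)=\sigma'$. By periodicity in $n$, we conclude:
\begin{equation}\label{eq:prop}
\text{if $\Lambda(v,n)$ is defined for one $n$, then it is defined for all $n$, and }\Lambda(v,n)\to\Lambda(v,n+1).
\end{equation}

Next, we show that $H=H_{0,0}$ has the label $\lo$ somewhere. Suppose not. Then the second alternative of (R5) holds at every data position $j$. Two different shifts of $(110)^\infty$ differ in four out of any six consecutive places. So the subword in (R5) is unique, and it has a well-defined starting position $\chi(j)\in\Z/3\Z$ in $(110)^\infty$. The words $\delta_0\cdots\delta_6$ belonging to $j$ and to $j+8$ overlap in six places, and there their approximations differ in at most two places. Hence $\chi(j+8)=\chi(j)+1$. Since $\chi(j+p)=\chi(j)$, we find that $3$ divides $p/8$. This is impossible, as $3$ divides $\ell$.

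After a translation, we may assume that $\Lambda(0,0)=\lo$. By \eqref{eq:prop}, $\Lambda(0,n)=\lo$ for all $n$. By (R4), $\Lambda(U\ell^a,a)$ is a row label and $\Lambda(2U\ell^b,b)$ is a column label, for all $a,b\in\Z/m\Z$. By \eqref{eq:prop}, there are maps $\tau,\tau'\colon(\Z/m\Z)^2\to\mc T$ with
\[
\Lambda(U\ell^a,b)=\lr_{\tau(a,b)},\qquad\Lambda(2U\ell^b,a)=\lc_{\tau'(a,b)},
\]
and they satisfy $(\tau(a,b),\tau(a,b+1))\in\mathsf R$ and $(\tau'(a,b),\tau'(a+1,b))\in\mathsf C$. Using (R4) again,
\[
\Lambda(U\ell^a+2U\ell^b,b)=\lz_{\tau(a,b)},\qquad\Lambda(U\ell^a+2U\ell^b,a)=\lz_{\tau'(a,b)}.
\]
A cell label is its own only successor, so $\tau=\tau'$ by \eqref{eq:prop}. This is a periodic tiling.
\end{proof}

For the converse, we must write down all the required runs without creating unintended ones.

\begin{prop}\label{prop:complete}
If the tile set has a periodic tiling, then $X_{\vartheta_W}$ has a periodic point.
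\end{prop}
\begin{proof}
Let $\tau\colon(\Z/m\Z)^2\to\mc T$ be a periodic tiling. Put $p=\ell^m-1$, which is a multiple of $8$ and is coprime to $\ell$. Directions will be read modulo $m$. We work in the ring $\Z[t]/(t^m-1)$, where $\|g\|$ denotes the largest modulus of a coefficient of $g$. Let $\pi$ be the ring homomorphism to $\Z/p\Z$ with $\pi(t)=\ell$. If $0<\|g\|<\ell-1$, then $0<|\sum_{i=0}^{m-1}g_i\ell^i|<p$. Hence
\begin{equation}\label{eq:inj}
\pi(g)=0\ \text{ and }\ \|g\|<\ell-1\quad\Longrightarrow\quad g=0.
\end{equation}

The \emph{centres} are the elements $0$, $Ut^a$, $2Ut^b$ and $Ut^a+2Ut^b$, where $a,b\in\Z/m\Z$. They are distinct, any two are at distance at least $U$, and each has norm at most $3U$. We label them by
\begin{align*}
\Lambda(0,n)&=\lo,&\Lambda(Ut^a,n)&=\lr_{\tau(a,n)},\\
\Lambda(2Ut^b,n)&=\lc_{\tau(n,b)},&\Lambda(Ut^a+2Ut^b,n)&=\lz_{\tau(a,b)}.
\end{align*}
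Then $\Lambda(f,n)\to\Lambda(f,n+1)$ for each centre $f$. For a centre $f$, a direction $n$ and $0\leq y\leq N$, define the \emph{segment}
\[
I(f,n,y)=\{f+y(t^{n+1}-Bt^n)+8it^n\mid1\leq i\leq k\},
\]
where $k=k(\Lambda(f,n))$ if $y=0$, and $k=k(\Lambda(f,n+1),y)$ if $y\geq1$. Every element of this segment is within distance $NB$ of $f$, and so has norm less than $4U$. Let $Z\subseteq\Z/p\Z$ be the image under $\pi$ of the union of all segments. As $\ell\equiv B\equiv1\bmod8$, the elements of $Z$ are multiples of $8$.

We claim that different segments do not touch. Precisely, let $g\in I(f,n,y)$ and $g'\in I(f',n',y')$ satisfy $\pi(g)-\pi(g')=\pm8\ell^e$. Then $(f,n,y)=(f',n',y')$, $e=n$ and $g-g'=\pm8t^n$.

Indeed, $8U+8<\ell-1$, so \eqref{eq:inj} gives $g-g'=\pm8t^e$. Since $U>2NB+8$, we have $f=f'$. Let $i,i'$ be the indices of $g,g'$ in their segments. Suppose that $y\geq1$. The coefficient of $t^n$ in $g-f$ is $8i-yB\leq-9$, so the coefficient of $t^n$ in $g'-f$ is negative. This forces $y'\geq1$ and $n'=n$. Comparing these two coefficients gives $|y-y'|B\leq8|i-i'|+8\leq8K<B$, so $y=y'$. The case $y'\geq1$ is symmetric. If $y=y'=0$, then $g-g'=8it^n-8i't^{n'}$ has only one non-zero coefficient, so again $n=n'$. In all cases $g-g'$ is a multiple of $t^n$, whence $e=n$. This proves the claim.

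We now define the clock. If $v$ is not a multiple of $p$, write its residue in $\{1,\ldots,p-1\}$ with exactly $m$ digits in base $\ell$, and let $\gamma(v)$ be the number of these digits that are divisible by $3$. Multiplication by $\ell$ permutes the digits cyclically, so $\gamma(\ell v)=\gamma(v)$. Let $H$ be the profile on $\Z$ with phase $0$ whose marks are the integers with residue in $Z$, and with $H(v)=(-1)^{\gamma(v)}$ for $v\equiv2\bmod8$. It has period $p$. We check that its lines obey the rules.

By the claim, two marks that differ by $8\ell^n$ modulo $p$ come from neighbouring elements of one segment $I(f,n,y)$. Hence the runs of length at least $2$ on lines in direction $n$ are precisely the images of these segments. In other words, modulo $p$ the symbols in direction $n$ are exactly
\[
\Lambda(f,n)\ \text{ at }\pi(f)\qquad\text{and}\qquad(\Lambda(f,n+1),y)\ \text{ at }\pi(f)+yD\ell^n\quad(1\leq y\leq N),
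\]
where $f$ runs over the centres. Rules (R1) and (R2) follow at once. For (R3), the point to be tested is $\pi(f)+8iD\ell^n+8iB\ell^n=\pi(f)+8i\ell^{n+1}$, and the rule holds because $\Lambda(f,n+1)$ is the label at $\pi(f)$ in direction $n+1$. Rule (R4) holds by the choice of the centres and their labels.

It remains to check (R5) at a data position $j$ of $H_{v,n}$. Choose $v'$ with $\ell^nv'\equiv v+j\ell^n\bmod p$ and $0\leq v'<p$. Then $v'$ is a multiple of $8$. If $v'+8i$ is a multiple of $p$ for some $0\leq i\leq8$, then $H_{v,n}$ has the label $\lo$ at $j+8i$. Otherwise $0<v'<v'+64<p$. Put $u_i=v'+2+8i$ for $0\leq i\leq7$, so that
\[
H_{v,n}(j+2+8i)=(-1)^{\gamma(\ell^nu_i)}=(-1)^{\gamma(u_i)}.
\]
As $u_7-u_0<\ell$, for all but at most one $i\leq6$ the numbers $u_i$ and $u_{i+1}$ differ only in their units digit. Since $3$ divides $\ell$, for such $i$ we have $\delta_i=1$ exactly when one of $u_i,u_{i+1}$ is divisible by $3$, that is, when $u_i\not\equiv2\bmod3$. The numbers $u_i$ run cyclically through the residues modulo $3$, so (R5) holds.

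Thus $H$ is admissible by Lemma \ref{lem:lines}, and Lemma \ref{lem:height} gives a periodic point.
\end{proof}

Propositions \ref{prop:sound} and \ref{prop:complete} together prove Theorem \ref{thm:main}. Combining the theorem with Proposition \ref{prop:count}, we obtain the exact degree of the problem.

\begin{coro}
Among primitive compatible random substitutions of constant length on two letters, those with a periodic point form a complete computably enumerable set. No computable function of the length $\ell$ bounds their least period. \qed
\end{coro}

\section{Recognisability and mixing}\label{sec:recog}
We return to an arbitrary primitive random substitution of constant length $\ell$. A point of $X$ may lie in several of the sets $S^jX_n$, so the boundaries of its supertiles need not be determined. We measure the ambiguity by
\[
d_n=\min\{d\geq1\mid S^dX_n=X_n\},
\]
which divides $\ell^n$. The following lemma is a symbolic form of the regular periodic decomposition of a transitive system; compare \cite{ba}.

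\begin{lemma}\label{lem:phase}
For each $n$ there is a legal word $u_n$ whose occurrences in points of $X_n$ all start in one residue class modulo $d_n$. In particular, any two occurrences of $u_n$ in a point of $X$ are a multiple of $d_n$ apart.
\end{lemma}
\begin{proof}
For a legal word $v$, let $Q(v)\subseteq\Z/\ell^n\Z$ be the set of positions at which $v$ starts in points of $X_n$. It is non-empty by \eqref{eq:levels}. Choose $u$ with $|Q(u)|$ minimal, fix $i\in Q(u)$, and put $\Gamma=Q(u)-i$.

Let $v$ be legal and $j\in Q(v)$. There are legal words $u',v'$ such that $u$ starts in the class $i$ in some element of $\vartheta^n(u')$, and $v$ starts in the class $j$ in some element of $\vartheta^n(v')$, counting positions from $0$. Join $u'$ to $v'$ by irreducibility and apply $\vartheta^n$. This gives a legal word $uwv$ with $|uw|\equiv j-i\bmod\ell^n$. We have $Q(uwv)\subseteq Q(u)$, and equality holds by minimality. Hence
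\[
j+\Gamma\subseteq Q(v)\qquad\text{for all legal }v\text{ and all }j\in Q(v).
\]
Taking $v=u$ shows that $\Gamma$ is closed under addition. So it is a subgroup, generated by a divisor $d$ of $\ell^n$. Every set $Q(v)$ is invariant under adding $d$, and $X_n$ is closed, so $S^dX_n=X_n$. Thus $d_n$ divides $d$, and we can take $u_n=u$. The last assertion follows from \eqref{eq:levels}.
\end{proof}

The \emph{extender set} of a word $w$ in a subshift $Y$ is the set of pairs of one-sided sequences $(x^-,x^+)$ with $x^-wx^+\in Y$. Ormes and Pavlov \cite{op} proved that $Y$ is sofic if, for some $e\geq1$, the words of length $e$ have at most $e$ different extender sets.

\begin{theorem}\label{thm:dichotomy}
Let $\vartheta$ be a primitive random substitution of constant length $\ell$. The following are equivalent.
\begin{enumerate}
\item[(a)] The RS-subshift $X$ is sofic.
\item[(b)] The sequence $(d_n)$ is bounded.
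\item[(c)] $X_{n+1}=X_n$ for some $n$.
\item[(d)] $\ell^n/d_n\geq2^{|\mc A|}$ for some $n$.
\end{enumerate}
If they fail, then for every $k$ there is a legal word whose occurrences in points of $X_k$ all start in one residue class modulo $\ell^k$.
\end{theorem}
\begin{proof}
(a)$\Rightarrow$(b). Being irreducible, $X$ is presented by a strongly connected labelled graph. Let $q$ be the period of this graph. A path labelled $u_n$ extends to closed paths of length $jq$ for all large $j$. By Lemma \ref{lem:phase}, $d_n$ divides all these lengths, and so divides $q$.

(b)$\Rightarrow$(c). The numbers $d_n$ are bounded and divide powers of $\ell$, so $d_{n+1}$ divides $\ell^n$ when $n$ is large. Then $X_n=X_{n+1}$ by \eqref{eq:levels}.

(c)$\Rightarrow$(d). Applying $\vartheta$ repeatedly gives $X_k=X_n$, and hence $d_k=d_n$, for all $k\geq n$.

(d)$\Rightarrow$(a). Cut the points of $X_n$ at the multiples of $d_n$. Since $S^{d_n}X_n=X_n$, this turns $X_n$ into a subshift $Y$ over the alphabet $\mc A^{d_n}$. A word of length $e=\ell^n/d_n$ over this alphabet is a word $w\in\mc A^{\ell^n}$. When $w$ is placed at position $0$, the condition $x^-wx^+\in\vartheta^n(X)$ depends on $w$ only through $\type_n(w)$. So the words of length $e$ have at most $2^{|\mc A|}\leq e$ extender sets, and $Y$ is sofic by \cite{op}. Subdividing each edge of a presentation of $Y$ into $d_n$ edges gives a presentation of $\bigcup_jS^jX_n=X$.

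Suppose now that (d) fails, and put $n=k+|\mc A|$. The number $\ell^n/d_n$ divides a power of $\ell$, and each prime occurs in it with exponent less than $|\mc A|$. So it divides $\ell^{|\mc A|}$, which means that $\ell^k$ divides $d_n$. By Lemma \ref{lem:phase} and \eqref{eq:levels}, the word $u_n$ has the required property.
\end{proof}

\begin{remark}
If $X$ is not sofic, then the points that contain every legal word form a dense $G_\delta$ set on which the supertile boundaries of all levels are unique. For a deterministic substitution, $X$ is minimal. It is then sofic only if it is finite, and every point contains every legal word, so we recover the uniqueness of supertile boundaries in the constant length case of \cite{mos}. \exend
\end{remark}

\begin{remark}\label{rem:disjoint}
If $\vartheta$ has disjoint images, then $\vartheta^n(x)$ and $\vartheta^n(x')$ are disjoint for $x\neq x'$. So $\vartheta^n(X_1)=\vartheta^n(X)$ only if $X_1=X$. In this case, $X$ is sofic if and only if $X_1=X$. \exend
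\end{remark}

In contrast to Theorem \ref{thm:main}, the alternative in Theorem \ref{thm:dichotomy} is effective.

\begin{prop}\label{prop:decide}
There is an algorithm that, given a primitive random substitution of constant length, decides whether $X$ is sofic and, if it is, finds a labelled graph presenting $X$.
\end{prop}
\begin{proof}
We run two searches in parallel, exactly one of which halts.

The first runs through all finite labelled graphs and tests whether the sofic shift $Y$ that they present satisfies
\[
Y=\bigcup_{0\leq j<\ell}S^j\vartheta(Y)\qquad\text{and}\qquad\mc L^2(Y)=\mc L^2.
\]
This is decidable, as the first condition compares two explicitly presented sofic shifts. Both conditions hold if $Y=X$. Conversely, if they hold, then for $k\leq\ell^n$ the set $\mc L^k(Y)$ consists of the subwords of length $k$ of elements of $\vartheta^n(\mc L^2(Y))=\vartheta^n(\mc L^2)$. So $Y=X$.

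For the second search, let $\mc F_n=\{\type_n(w)\mid w\in\mc A^{\ell^n}\}$. Cutting a sequence $x$ into blocks of length $\ell^n$ and taking their types gives a sequence $(F_i)\in\mc F_n^\Z$, and every element of $\mc F_n^\Z$ arises in this way. We have $x\in X_n$ if and only if $\prod_iF_i$ meets $X$, and $x\in X_{n+1}$ if and only if $\prod_iF_i$ meets $X_1$. So whether $X_n=X_{n+1}$ depends on $n$ only through $\mc F_n$. By \eqref{eq:type}, $\mc F_n$ determines $\mc F_{n+1}$, and hence every value of $\mc F_n$ is already taken at some $n<M=2^{2^{|\mc A|}}$. Since the equality $X_n=X_{n+1}$ passes from $n$ to $n+1$, Theorem \ref{thm:dichotomy} shows that $X$ is not sofic if and only if $X_M\neq X_{M+1}$. Both sets are closed and invariant under $S^{\ell^{M+1}}$, so they differ exactly when the finite sets $\vartheta^M(\mc L^{j\ell})$ and $\vartheta^{M+1}(\mc L^j)$ differ for some $j$. The second search looks for such a $j$.
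\end{proof}

Recall that $X$ is \emph{topologically mixing} if, for all legal $u,v$ and all large $k$, there is a word $w$ of length $k$ with $uwv$ legal. The last statement below was proved in \cite{mrst} under the assumption of local recognisability.

\begin{coro}\label{cor:mixing}
Let $\vartheta$ be a primitive random substitution of constant length. If $X$ is topologically mixing, then $\vartheta(X)=X$ and $X$ is sofic. It is decidable whether $X$ is mixing. If $\vartheta$ is compatible and $|\mc A|\geq2$, then $X$ is not mixing.
\end{coro}
\begin{proof}
By Lemma \ref{lem:phase}, mixing forces $d_1=1$. Then $X_1=X$ by \eqref{eq:levels}, and $X$ is sofic by Theorem \ref{thm:dichotomy}. An irreducible sofic shift is mixing if and only if its minimal right-resolving presentation is aperiodic, and this presentation can be computed from any other \cite[Chs.~3 and 4]{lm}. So mixing is decidable by Proposition \ref{prop:decide}.

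In the compatible case, each letter has the same frequency $\nu\in(0,1)$ in every point of $X$ \cite[Sec.~3]{go}. A mixing sofic shift has points of periods $k$ and $k+1$ for all large $k$. Then $k\nu$ and $(k+1)\nu$ would both be integers, which is impossible.
\end{proof}

\section{Zeta functions}\label{sec:zeta}
The \emph{Artin--Mazur zeta function} of $X$ is
\[
\zeta_\vartheta(z)=\exp\Big(\sum_{k\geq1}\frac{P_k}{k}z^k\Big).
\]
We will see that, outside the sofic case, $P_k$ attains its full growth rate only when $k$ is divisible by high powers of $\ell$. This rests on the fact that forbidding a word lowers the entropy, which we prove by the usual method of inserting defects.

\begin{lemma}\label{lem:gap}
Let $u$ be legal and let $Y$ be the set of points of $X$ in which $u$ does not occur. If $Y$ is non-empty, then $\htop(Y)<\htop(X)$.
\end{lemma}
\begin{proof}
Choose $n$ such that every set $\vartheta^n(a)$ has an element containing $u$, and put $L=\ell^n$. Let $\mc B_k$ be the set of words in $\vartheta^n(\mc L^k)$ that do not contain $u$. By \eqref{eq:levels}, $|\mc L^{(k-1)L}(Y)|\leq L|\mc B_k|$.

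For each $w\in\mc B_k$, fix $v\in\mc L^k$ with $w\in\vartheta^n(v)$, and cut $w$ into $k$ blocks of length $L$. Given $J\subseteq\{1,\ldots,k\}$, replace the $i$th block, for each $i\in J$, by an element of $\vartheta^n(v_i)$ containing $u$. The new word is legal. It determines $J$, as the set of blocks that contain $u$, and it arises from at most $|\mc A|^{L|J|}$ words $w$. Hence
\[
|\mc L^{kL}|\geq\sum_J|\mc B_k|\,|\mc A|^{-L|J|}=|\mc B_k|\,(1+|\mc A|^{-L})^k,
\]
and so $\htop(X)\geq\htop(Y)+\frac1L\log(1+|\mc A|^{-L})$.
\end{proof}

We also use a theorem of Mitchell \cite[Thm.~4.1]{mi}: for a primitive random substitution of constant length and every letter $a$,
\begin{equation}\label{eq:mitchell}
\lim_{n\to\infty}\ell^{-n}\log|\vartheta^n(a)|=\htop(X).
\end{equation}

\begin{theorem}\label{thm:zeta}
Let $\vartheta$ be a primitive random substitution of constant length, and put $h=\htop(X)$. Exactly one of the following holds.
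\begin{enumerate}
\item[(a)] The subshift $X$ is sofic. Then $\zeta_\vartheta$ is a rational function that can be computed from $\vartheta$.
\item[(b)] The subshift $X$ has no periodic points. Then $\zeta_\vartheta=1$.
\item[(c)] The function $\zeta_\vartheta$ is holomorphic for $|z|<e^{-h}$ and has no meromorphic continuation across any arc of the circle $|z|=e^{-h}$.
\end{enumerate}
\end{theorem}
\begin{proof}
A non-empty sofic shift has periodic points, and its zeta function is a rational function that can be computed from a presentation \cite[Thm.~6.4.8]{lm}. Proposition \ref{prop:decide} supplies the presentation. So the three cases exclude each other. Suppose that $X$ is not sofic and contains a periodic point $v^\infty$. We prove (c).

Let $F(z)=\sum_kP_kz^k=z\zeta_\vartheta'(z)/\zeta_\vartheta(z)$. For each $w\in\vartheta^n(v)$, the sequence $w^\infty$ lies in $X$. Hence
\[
P_{|v|\ell^n}\geq\prod_{i=1}^{|v|}|\vartheta^n(v_i)|.
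\]
Together with \eqref{eq:mitchell} and $P_k\leq|\mc L^k|$, this shows that $F$ has radius of convergence $R=e^{-h}$. (For compatible substitutions, this step is due to Gohlke \cite{go}.) In particular, $\zeta_\vartheta$ is holomorphic for $|z|<R$.

Fix $n$ and put $F_n(z)=\sum_{d_n\mid k}P_kz^k$. If $d_n$ does not divide $k$, then by Lemma \ref{lem:phase} a point of period $k$ cannot contain $u_n$. By Lemma \ref{lem:gap}, the series $F-F_n$ therefore converges on a disc of radius greater than $R$. So $F_n$ has radius of convergence $R$, and it has the same singularities as $F$ on the circle $|z|=R$. Its coefficients are non-negative, so $R$ is a singularity by Pringsheim's theorem \cite[Thm.~IV.6]{fs}. Since $F_n$ is a power series in $z^{d_n}$, the point $R\omega$ is a singularity whenever $\omega^{d_n}=1$.

The sequence $(d_n)$ is unbounded by Theorem \ref{thm:dichotomy}, so the singularities of $F$ are dense in the circle. If $\zeta_\vartheta$ continued meromorphically across an arc, then so would $F$, and $F$ would be holomorphic across a smaller arc. This is a contradiction.
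\end{proof}

Case (a) can be detected by Proposition \ref{prop:decide}, whereas cases (b) and (c) cannot be told apart.

\begin{coro}
For primitive compatible random substitutions of constant length on two letters, each Taylor coefficient of $\zeta_\vartheta$ is computable, but it is undecidable whether $\zeta_\vartheta$ is rational, whether it is algebraic, and whether it has a natural boundary. No algorithm computes the reciprocal of its radius of convergence to within $\frac12$.
\end{coro}
\begin{proof}
The first assertion is Proposition \ref{prop:count}. Consider a substitution $\vartheta_W$ constructed from a tile set in Section \ref{sec:periodic}, and suppose that its subshift is sofic. Then $X_1=X$ by Remark \ref{rem:disjoint}, so every legal word of length $\ell$ is in $W$. Take $w\in\vartheta_W(+1)$. The word $ww$ is legal, so as in the proof of Lemma \ref{lem:lines} it is the increment word of a profile $G$ on $[0,2\ell]$. But $G(j+\ell)=G(j)+1$ for $0\leq j\leq\ell$, while the maximum of a profile on each half is $2$. Hence the subshift is not sofic. It falls under case (c) of Theorem \ref{thm:zeta} if the tile set has a periodic tiling, and under case (b) otherwise. The reciprocal of the radius of convergence is $e^h>1$ in the first case, by Lemma \ref{lem:gap} applied to a legal word that some periodic point omits, and it is $0$ in the second.
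\end{proof}

\section{Examples and open questions}\label{sec:examples}
\begin{example}
The random period doubling substitution $0\mapsto\{01,10\}$, $1\mapsto\{00\}$ has disjoint images. The word $11$ is legal but is not a supertile, so $X_1\neq X$, and $X$ is not sofic by Remark \ref{rem:disjoint}. It contains the periodic point $(001)^\infty$ \cite[Sec.~6]{rs} and has entropy $\frac23\log2$ \cite{bss}. By Theorem \ref{thm:zeta}, the circle
\[
|z|=2^{-2/3}
\]
is a natural boundary for its zeta function. This function is therefore neither rational nor algebraic, and it satisfies no linear differential equation with polynomial coefficients. Its first terms were computed in \cite{rs,ru}. \exend
\end{example}

\begin{example}
For $a,b\mapsto\{ab,ba\}$, the sets $X_1$ and $X_2$ both consist of all concatenations of $ab$ and $ba$ with a cut at the origin. Theorem \ref{thm:dichotomy} shows that $X$ is sofic, in agreement with \cite[Sec.~6]{rs}. Here $X_1\neq X$, so $X$ is not mixing, and disjoint images are needed in Remark \ref{rem:disjoint}. The deterministic substitution $a\mapsto aba$, $b\mapsto bab$ generates a single orbit of period $2$, and shows that $X_1=X$ does not by itself imply mixing. \exend
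\end{example}

\begin{example}
The Dyck shift on two pairs of brackets is the subshift of a primitive random substitution of non-constant length \cite{gs}. It is mixing and not sofic, and its zeta function is algebraic but not rational \cite{ke}. So the assumption of constant length cannot simply be dropped from Corollary \ref{cor:mixing} or from Theorem \ref{thm:zeta}. \exend
\end{example}

Theorem \ref{thm:main} rules out an algorithm for periodic points in every class that contains our examples. Our positive results, on the other hand, use constant length in an essential way.

\begin{question}
Is topological mixing decidable for arbitrary primitive random substitutions?
\end{question}

\begin{question}
Does Theorem \ref{thm:zeta} hold for primitive compatible random substitutions of non-constant length?
\end{question}

Theorem \ref{thm:dichotomy} locates the supertiles only in points that contain suitable words. The stronger property that every point has a unique decomposition excludes periodic points \cite{ru}, but our reduction does not address it.

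\begin{question}
Is recognisability decidable for primitive random substitutions of constant length?
\end{question}

\end{document}
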